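\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\prt}{\overline{\operatorname{prt}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{$\Phi$-Entropic Lifts of Nonlocal Boxes:\\ Quantum CHSH Correlations Obey the Classical Rectangle Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonlocal box is a device with classical inputs and outputs that is shared by two parties. We ask how much communication the parties can save when they have unlimited copies of a quantum box and may wire them arbitrarily. We show that for every quantum box with two inputs and two outputs per party, the classical relaxed partition bound remains a lower bound on two-way communication, up to a constant factor. For the box that attains Tsirelson's bound the factor is $3$. Hence, with such boxes, disjointness needs $\Omega(N)$ bits and the vector-in-subspace problem needs $\Omega(N^{1/3})$ bits, although $O(\sqrt N)$ and $O(\log N)$ bits suffice with unrestricted entanglement. The same holds for any quantum box with two inputs on one side, once an arbitrarily small amount of noise is added. The proof rests on a single-letter $\Phi$-entropy inequality, which we call \emph{liftability} and which tensorizes under wirings. Among unbiased boxes with two inputs on one side, this inequality holds exactly for the quantum ones.
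\end{abstract}

\tableofcontents

\section{Introduction}

When two parties have unlimited copies of a resource, an impossibility proof needs a property of one copy that survives in all of its powers. For a bipartite distribution, such properties are supplied by maximal correlation and hypercontractivity~\cite{KA}, and more generally by the $\Phi$-ribbons of Beigi and Gohari~\cite{BGphi}. The first two also survive wirings of nonlocal boxes~\cite{BGwire}. These measures, however, lose their force when the parties may talk, since a single transmitted bit creates perfect correlation. In this paper we give a tensorizing $\Phi$-entropy inequality that remains useful in the presence of communication.

Let us describe the problem through the example of disjointness. Alice and Bob hold subsets of $[N]$ and want to know whether these intersect. Classically they must exchange $\Omega(N)$ bits~\cite{KS,Razborov92}. With shared entanglement, $O(\sqrt N)$ bits are enough~\cite{BCW,AA}. Now suppose that their entanglement is sealed inside boxes that play the CHSH game optimally. They may use as many boxes as they like, at any time, each in an order of their own, and may feed the outputs of some boxes into others. Can they still beat the classical bound?

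\paragraph{Boxes and communication:}
Quantum speedups in communication are often attributed to Bell nonlocality. A sufficiently large speedup does imply the violation of some Bell inequality~\cite{Buhrman16}. Conversely, violations of correlation inequalities raise the success probability of suitable short protocols~\cite{BZPZ,TZB}. Beyond quantum theory, the CHSH game is very powerful. Boxes that always win it allow every Boolean function to be computed with one bit~\cite{vanDam}, and a winning probability above $(3+\sqrt6)/6\approx0.908$ already makes a constant number of bits sufficient~\cite{BBLMTU}; see also~\cite{SWH}.

At the quantum winning probability, about $0.854$, the inner product function remains hard~\cite{CvDNT}. But the two-way lower bounds that we know of treat the boxes as a special case of entanglement. Such bounds cannot exceed the quantum complexity, so for disjointness they stop at $\Omega(\sqrt N)$~\cite{Razborov03}. Bounds derived from information causality~\cite{IC,MJG} hold for all of quantum theory and have the same limitation. It is known that no finite box generates exactly the correlations of an EPR pair~\cite{GH}, but this does not bound the communication needed to compute a function.

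\paragraph{Rectangle bounds:}
Many classical lower bounds, including the corruption and smooth rectangle bounds~\cite{JK}, are dominated by the \emph{relaxed partition bound} $\prt_\epsilon$ of Kerenidis, Laplante, Lerays, Roland and Xiao~\cite{KLLRX}. This bound proves the classical side of several standard separations between quantum and classical communication. In particular, it fails by an exponential margin for protocols with entanglement.

\paragraph{Tables:}
A \emph{table} lists an output for each possible input of Bob. A box is local when Bob can answer from a random table that he shares with Alice~\cite{Fine}. For a nonlocal box, Alice has to bias the distribution of the table. Montina, Pfaffhauser and Wolf~\cite{MPW} used the least informative such bias to characterize the asymptotic cost of simulating a channel. We use the same object, but compare the $\Phi$-entropy of the bias with that of Alice's original function of her output.

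\paragraph{Our contributions:}
We call a box \emph{$\Phi$-liftable} if every non-negative function of Alice's output can be replaced by a non-negative function of Bob's table, with the same effect on Bob and no larger $\Phi$-entropy. We show that this property tensorizes under arbitrary wirings. We then show that the optimal quantum CHSH box is liftable for $\Phi(x)=x^{3/2}$, and that no stronger isotropic box is liftable for any power. Moreover, every quantum box with two inputs for Bob is liftable for $\Phi(x)=x\ln x$.

Our main result is Theorem~\ref{thm:main}. For the optimal CHSH box, it says that if a $c$-bit protocol computes a function $\Gamma$ with error $\epsilon$, then for every $\delta\in(0,1)$,
$$\log\prt_{\epsilon+\delta}(\Gamma)\le 3c+2\log\frac1\delta .$$
Neither the number of boxes nor the number of rounds appears here. With other constants, the bound holds for every quantum box with two inputs and two outputs per party. So the answer to the question above is negative, and unrestricted entanglement can be exponentially more useful than any such box.

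\section{Preliminaries}

All alphabets are finite, and all quantum systems are finite dimensional. We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$, and $\log$ is in base two. The tuple obtained from $(\omega_1,\dots,\omega_n)$ by deleting the $j$-th entry is denoted by $\omega_{\widehat j}$. Relative entropies $D(\cdot\|\cdot)$ are in nats unless stated otherwise.

For a convex function $\Phi$ on $[0,\infty)$, the $\Phi$-entropy of a random variable $f\geq 0$ is
$$H_\Phi(f)=\E[\Phi(f)]-\Phi(\E f).$$
We use the functions $\Phi_\alpha(x)=x^\alpha$ for $\alpha>1$, and $\Phi_1(x)=x\ln x$.

\subsection{Boxes and wirings}

A \emph{box} is a conditional distribution $p(a,b|s,t)$ whose marginals $p(a|s)$ and $p(b|t)$ do not depend on the input of the other party. Here $s,a$ are the input and output of Alice, and $t,b$ are those of Bob. A box is \emph{quantum} if it arises from local measurements on a shared state.

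A box is \emph{unbiased} if $a,b\in\{\pm1\}$ and $p(a,b|s,t)=(1+ab\,C_{st})/4$. By Tsirelson's theorem~\cite{Tsirelson}, an unbiased box is quantum if and only if $C_{st}=\langle u_s,v_t\rangle$ for real vectors of norm at most one, or equivalently for unit vectors. The \emph{isotropic} box with parameter $\eta\in[0,1]$ has $s,t\in\{0,1\}$ and $C_{st}=\eta(-1)^{st}$. It wins the CHSH game with probability $(1+\eta)/2$, and it is quantum exactly when $\eta\le1/\sqrt2$.

Suppose that the parties share boxes $p_1,\dots,p_n$. A \emph{wiring} of Alice is a decision tree in which she repeatedly picks an unused box and an input for it, depending on her earlier outputs, until all boxes are used. Her output string $a=(a_1,\dots,a_n)$ determines her inputs $s_i(a)$. A wiring of Bob similarly determines inputs $t_i(b)$, and his order may differ from hers. The first user of a box receives a sample of the marginal, and the second a sample of the conditional distribution. Hence the output strings $(A,B)$ have distribution
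\begin{equation}\label{eq:wiring}
\Pr[A=a,B=b]=\prod_{i=1}^n p_i\big(a_i,b_i\,\big|\,s_i(a),t_i(b)\big).
\end{equation}

\subsection{Protocols and the relaxed partition bound}

Let $\Gamma$ be a function, possibly partial, on $\mathcal X\times\mathcal Y$. In a \emph{$c$-bit protocol with boxes}, Alice holds $x$ and Bob holds $y$. They have shared and private coins, and any finite number of boxes that they may use at any time. They exchange $c$ bits in any number of rounds. As usual, the next speaker and the final answer are determined by the transcript and the shared coins. The protocol has error $\epsilon$ if on each input in the domain of $\Gamma$ the answer is correct with probability at least $1-\epsilon$.

\begin{definition}[\cite{KLLRX}]
The relaxed partition bound $\prt_\epsilon(\Gamma)$ is the least total weight of a family of rectangles $\mathcal X'\times\mathcal Y'$, each carrying a non-negative weight and an answer, such that for every $(x,y)$:
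\begin{enumerate}[label={\rm(\roman*)}]
\item the rectangles containing $(x,y)$ have total weight at most $1$;
\item those among them that carry a correct answer have total weight at least $1-\epsilon$.
\end{enumerate}
Outside the domain of $\Gamma$, every answer counts as correct.
\end{definition}

In~\cite{KLLRX}, condition (ii) is averaged over a worst-case input distribution. The two forms agree by the minimax theorem.

\section{$\Phi$-liftable boxes}

In this section we define liftability, prove that it tensorizes, and determine it for an important class of boxes.

If Bob's input and output alphabets are $\mathcal T$ and $\mathcal B$, a table is an element $\omega=(\omega_t)_{t\in\mathcal T}$ of $\mathcal B^{\mathcal T}$. Fix a distribution $\mu$ on tables and an input $s$ of Alice. Let $f\ge0$ be a function of her output, which has distribution $p(a|s)$. We call a function $F\ge0$ of the table a \emph{lift} of $(s,f)$ if
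\begin{equation}\label{eq:lift}
\E_\mu\big[F\,\one\{\omega_t=b\}\big]=\sum_a f(a)\,p(a,b|s,t),\qquad\forall t,b.
\end{equation}
Summing over $b$ gives $\E F=\E f$.

\begin{definition}
A box is \emph{$\Phi$-liftable} if there is a distribution $\mu$ on tables such that every pair $(s,f)$ has a lift $F$ with
$$H_\Phi(F)\le H_\Phi(f),$$
or equivalently with $\E[\Phi(F)]\le\E[\Phi(f)]$.
\end{definition}

Note that $\mu$ may not depend on $s$. On the other hand, $F$ need not be linear in $f$. This freedom is what allows nonlocal boxes to be liftable.

Given tables $\omega=(\omega_1,\dots,\omega_n)$ for $n$ boxes and a wiring of Bob, let $b(\omega)$ be the string that he obtains when box $i$ answers input $t$ by $\omega_{i,t}$.

\begin{theorem}[Tensorization]\label{thm:tensor}
Let $p_1,\dots,p_n$ be $\Phi$-liftable with distributions $\mu_1,\dots,\mu_n$, and let $\omega\sim\mu_1\times\dots\times\mu_n$. For every wiring of Alice and every function $f\ge0$ of her outputs, there is a function $F\ge0$ of $\omega$ such that
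\begin{enumerate}[label={\rm(\roman*)}]
\item $\E[\Phi(F)]\le\E[\Phi(f(A))]$;
\item for every wiring of Bob and every function $g$ of his outputs,
$$\E\big[F(\omega)\,g(b(\omega))\big]=\E[f(A)g(B)].$$
\end{enumerate}
\end{theorem}

\begin{proof}
By induction on $n$ we construct $F\geq 0$ that satisfies (i) and
\begin{equation}\label{eq:nonadaptive}
\E\Big[F\prod_{i}\one\{\omega_{i,t_i}=b_i\}\Big]=\sum_af(a)\prod_ip_i\big(a_i,b_i|s_i(a),t_i\big)
\end{equation}
for all fixed strings $t$ and $b$. For $n=0$, the function $f$ is a constant and we take $F=f$.

Suppose that Alice begins by giving input $s$ to box $j$. For each value of $a_j$, the rest of her tree is a wiring of the other boxes. The induction hypothesis, applied to this wiring and to $f(a_j,\cdot)$, gives a function $F_{a_j}(\omega_{\widehat j})\ge0$. Now fix $\omega_{\widehat j}$ and regard $a_j\mapsto F_{a_j}(\omega_{\widehat j})$ as a function of the output of box $j$ on input $s$. Let $\omega_j\mapsto F(\omega)$ be the lift of this function that is provided by the liftability of $p_j$. Then
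$$\E[\Phi(F)]\le\sum_{a_j}p_j(a_j|s)\,\E[\Phi(F_{a_j})]\le\E[\Phi(f(A))].$$
Averaging first over $\omega_j$ and using~\eqref{eq:lift}, we find that the left side of~\eqref{eq:nonadaptive} equals
$$\sum_{a_j}p_j(a_j,b_j|s,t_j)\,\E\Big[F_{a_j}\prod_{i\ne j}\one\{\omega_{i,t_i}=b_i\}\Big].$$
By the induction hypothesis, this is the right side.

Finally, for any wiring of Bob, $b(\omega)=b$ holds if and only if $\omega_{i,t_i(b)}=b_i$ for all $i$. Apply~\eqref{eq:nonadaptive} with $t=t(b)$, multiply by $g(b)$, and sum over $b$. In view of~\eqref{eq:wiring}, this gives (ii).
\end{proof}

\subsection{A second moment criterion}

Suppose that Bob's output takes values in $\{\pm1\}$. For $p(a|s)>0$, let $e(s,a)\in\mathbb R^{\mathcal T}$ be the vector of his conditional means, $e_t(s,a)=\E[B|s,t,A=a]$.

\begin{theorem}\label{thm:criterion}
Suppose that Bob's output is uniform on $\{\pm1\}$ for every input. Suppose also that there is a distribution $\mu$ on $\{\pm1\}^{\mathcal T}$, invariant under $\omega\mapsto-\omega$, with
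\begin{equation}\label{eq:criterion}
\langle w,e(s,a)\rangle^2\le\E_\mu\big[\langle w,\omega\rangle^2\big],\qquad\forall w\in\mathbb R^{\mathcal T},\ \forall s,a.
\end{equation}
Then the box is $\Phi_\alpha$-liftable for every $\alpha\in(1,3/2]$.
\end{theorem}

We borrow the idea of using the convexity of the function $\psi$ below from~\cite[Appendix~A]{BGphi}, where it yields the $\Phi$-strong data processing constant of a binary symmetric source.

\begin{proof}
Let $q=\alpha/(\alpha-1)\ge3$ and $\varphi(x)=x_+^q$. For $w_*\in\mathbb R$ define
$$\psi(z)=\tfrac12\varphi(w_*+\sqrt z)+\tfrac12\varphi(w_*-\sqrt z),\qquad z\ge0.$$
Then
$$\psi'(z)=\frac14\int_0^1\Big(\varphi''(w_*+\theta\sqrt z)+\varphi''(w_*-\theta\sqrt z)\Big)\dd\theta .$$
Since $q\ge3$, the function $\varphi''$ is convex, so the integrand is non-decreasing in $z$. Hence $\psi$ is convex.

Fix $s$. Let $u(\omega)=w_*+\langle w,\omega\rangle$ be an affine function, and put $z_0=\E_\mu[\langle w,\omega\rangle^2]$. The random variable $\langle w,e(s,A)\rangle$ has mean zero because Bob's outputs are uniform, and by~\eqref{eq:criterion} it lies in $[-\sqrt{z_0},\sqrt{z_0}]$. Using in turn the convexity of $\varphi$, the convexity of $\psi$ and the symmetry of $\mu$, we obtain
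\begin{equation}\label{eq:comparison}
\E\big[\varphi\big(u(e(s,A))\big)\big]\le\psi(z_0)\le\E_\mu\big[\psi(\langle w,\omega\rangle^2)\big]=\E_\mu[\varphi(u)].
\end{equation}

Now let $f\ge0$, and define $L(u)=\E[f(A)\,u(e(s,A))]$ for affine $u$. By H\"older's inequality and~\eqref{eq:comparison},
\begin{equation}\label{eq:HB}
L(u)\le\|f\|_\alpha\,\|u_+\|_{L^q(\mu)}.
\end{equation}
In particular, $L(u)=0$ if $u$ vanishes on the support of $\mu$. Thus $L$ is a linear functional on a subspace of $L^q(\mu)$. The right side of~\eqref{eq:HB} is sublinear in $u$. By the Hahn--Banach theorem, $L$ extends to a functional $u\mapsto\E_\mu[Fu]$ that satisfies~\eqref{eq:HB} for all functions $u$.

Taking $u\le0$ shows that $F\ge0$. Taking $u=F^{\alpha-1}$ then shows that $\|F\|_\alpha\le\|f\|_\alpha$. Finally, $\one\{\omega_t=b\}=(1+b\omega_t)/2$ is affine, and the value of $L$ on it is the right side of~\eqref{eq:lift}. So $F$ is a lift of $(s,f)$.
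\end{proof}

For unbiased boxes with two inputs on Bob's side, this criterion is exact.

\begin{theorem}\label{thm:exact}
For an unbiased box in which Bob has two inputs, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item the box is quantum;
\item the box is $\Phi_\alpha$-liftable for all $\alpha\in(1,3/2]$;
\item the box is $\Phi_\alpha$-liftable for some $\alpha>1$.
\end{enumerate}
In particular, an isotropic box satisfies these conditions if and only if $\eta\le1/\sqrt2$.
\end{theorem}

\begin{proof}
Assume (i), and write $C_{st}=\langle u_s,v_t\rangle$ with unit vectors. Take $\mu(\omega)=(1+\omega_0\omega_1\langle v_0,v_1\rangle)/4$. Since $e_t(s,a)=aC_{st}$, we have
$$\langle w,e(s,a)\rangle^2=\langle u_s,w_0v_0+w_1v_1\rangle^2\le\|w_0v_0+w_1v_1\|^2=\E_\mu[\langle w,\omega\rangle^2].$$
So Theorem~\ref{thm:criterion} gives (ii), which implies (iii).

Assume (iii). By strict convexity, the lift of $f=1$ equals $1$ on the support of $\mu$. Hence $\E_\mu[\omega_t]=0$. For a given $s$ and small $\varepsilon>0$, write the lift of $f(a)=1+\varepsilon a$ as $1+\varepsilon\zeta_\varepsilon$. By~\eqref{eq:lift} we have $\E[\zeta_\varepsilon]=0$ and $\E[\zeta_\varepsilon\omega_t]=C_{st}$. As $\varepsilon\to0$, the $\Phi_\alpha$-entropy of this lift tends to zero, so $\varepsilon\zeta_\varepsilon\to0$ on the finite support of $\mu$. Expanding both entropies to second order now gives $\E[\zeta_\varepsilon^2]\le1+o(1)$. A limit point $u_s$ of $\zeta_\varepsilon$ therefore has norm at most one in $L^2(\mu)$ and satisfies $\E[u_s\omega_t]=C_{st}$. Since each $\omega_t$ has norm one, Tsirelson's theorem gives (i).
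\end{proof}

\subsection{Examples}

Theorem~\ref{thm:criterion} allows any number of inputs, and any number of outputs for Alice.

\begin{example}\label{ex:pauli}
Suppose that Alice applies arbitrary measurements to her half of an EPR pair, and Bob measures one of the three Pauli observables on his half. Then $e(s,a)$ is the Bloch vector of Bob's conditional state, so $\|e(s,a)\|\le1$. Thus~\eqref{eq:criterion} holds with the uniform distribution $\mu$.
\end{example}

\begin{example}\label{ex:werner}
Suppose that the state is an EPR pair with probability $\gamma$ and is maximally mixed otherwise. Alice's measurements are arbitrary, and Bob measures the spin along arbitrary unit vectors $v_t\in\mathbb R^3$. Then $e_t(s,a)=\langle u,v_t\rangle$ for a vector $u=u(s,a)$ with $\|u\|\le\gamma$. Let $\xi$ be uniform on the sphere, and let $\omega_t$ be the sign of $\langle\xi,v_t\rangle$. We have
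$$\E\big[2\langle u,\xi\rangle\,\omega_t\big]=\langle u,v_t\rangle,\qquad\E\big[4\langle u,\xi\rangle^2\big]\le\tfrac43\gamma^2.$$
By the Cauchy--Schwarz inequality, \eqref{eq:criterion} holds whenever $\gamma\le\sqrt3/2$.
\end{example}

\section{Quantum boxes with two inputs on one side}\label{sec:quantum}

We now allow arbitrary states and arbitrary output alphabets. We need the following form of Lieb's triple matrix inequality~\cite{Lieb}, due to Sutter, Berta and Tomamichel~\cite{SBT}. Let $\beta(\theta)=\frac\pi2(\cosh(\pi\theta)+1)^{-1}$, which is a probability density on $\mathbb R$. For a positive definite matrix $\sigma$, put
$$Z_\theta(K_0,K_1)=\tr\big[K_0\,\sigma^{(1+i\theta)/2}K_1\,\sigma^{(1-i\theta)/2}\big].$$
Then for all positive definite $K_0$ and $K_1$,
\begin{equation}\label{eq:SBT}
\ln\tr\exp(\ln K_0+\ln\sigma+\ln K_1)\le\int\beta(\theta)\ln Z_\theta(K_0,K_1)\dd\theta .
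\end{equation}

\begin{theorem}\label{thm:shannon}
Every quantum box in which Bob has two inputs is $\Phi_1$-liftable.
\end{theorem}

The proof passes from a trace inequality to an entropy inequality, in the same way as the proofs of uncertainty relations in~\cite{FL,BSW}.

\begin{proof}
Let $\sigma$ be Bob's reduced state, and let $(M_{0,b})_b$ and $(M_{1,b})_b$ be his two POVMs. After restricting to the support of $\sigma$, we may assume that $\sigma$ is positive definite. Define
\begin{equation}\label{eq:mu}
\mu(\omega_0,\omega_1)=\int\beta(\theta)\,Z_\theta(M_{0,\omega_0},M_{1,\omega_1})\dd\theta .
\end{equation}
Each integrand is the trace of a product of two positive semidefinite matrices, and these traces sum to $\tr\sigma=1$. So $\mu$ is a distribution on tables.

For a state $\rho$, let
$$I(\rho)=\sup_{u_0,u_1}\Big\{\sum_{t,b}u_t(b)\tr[\rho M_{t,b}]-\ln\E_\mu\big[e^{u_0(\omega_0)+u_1(\omega_1)}\big]\Big\},$$
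where $u_0,u_1$ are real functions of Bob's output. Recall that $\ln\E_\mu[e^u]=\max_\nu\{\E_\nu[u]-D(\nu\|\mu)\}$, where $\nu$ ranges over the compact convex set of distributions on the support of $\mu$. By the minimax theorem, $I(\rho)$ is the minimum of $D(\nu\|\mu)$ over all $\nu$ such that $\nu(\omega_t=b)=\tr[\rho M_{t,b}]$ for all $t$ and $b$.

Given $u_0$ and $u_1$, put $K_t=\sum_be^{u_t(b)}M_{t,b}$. Since the logarithm is operator concave, the operator Jensen inequality gives $\sum_bu_t(b)M_{t,b}\le\ln K_t$. The Gibbs variational principle, inequality~\eqref{eq:SBT} and Jensen's inequality give, in this order,
\begin{align}
\tr[\rho(\ln K_0+\ln K_1)]-D(\rho\|\sigma)&\le\ln\tr\exp(\ln K_0+\ln\sigma+\ln K_1)\label{eq:gibbs}\\
&\le\int\beta(\theta)\ln Z_\theta(K_0,K_1)\dd\theta\nonumber\\
&\le\ln\E_\mu\big[e^{u_0(\omega_0)+u_1(\omega_1)}\big].\label{eq:jensen}
\end{align}
Therefore $I(\rho)\le D(\rho\|\sigma)$.

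Now fix $s$ and $f\geq 0$. If $\E f=0$, take $F=0$. Otherwise, by scaling, we may assume that $\E f=1$. Let $\rho_a$ be Bob's state given Alice's output $a$, so that $\sigma=\sum_ap(a|s)\rho_a$. Put $\rho=\sum_ap(a|s)f(a)\rho_a$, and let $\nu$ attain the minimum in $I(\rho)$. Then $F=\nu/\mu$ is a lift of $(s,f)$, and
\begin{equation}\label{eq:chain}
H_{\Phi_1}(F)=I(\rho)\le D(\rho\|\sigma)\le H_{\Phi_1}(f).
\end{equation}
The last step is the data processing inequality for the channel $a\mapsto\rho_a$.
\end{proof}

For two-way communication we need an exponent $\alpha>1$. Any multiplicative slack in~\eqref{eq:chain} provides one.

\begin{lemma}\label{lem:upgrade}
Fix a box, a distribution $\mu$, an input $s$ and a number $\kappa<1$. Suppose that every pair $(s,f)$ has a lift $F$ with $H_{\Phi_1}(F)\le\kappa H_{\Phi_1}(f)$. Then for all $\alpha>1$ sufficiently close to $1$, all these lifts satisfy $H_{\Phi_\alpha}(F)\le H_{\Phi_\alpha}(f)$.
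\end{lemma}

\begin{proof}
We may assume that $\E f=\E F=1$. Then $F\le M$ on the support of $\mu$, where $1/M$ is the smallest positive value of $\mu$. Put $k(x)=x\ln x-x+1$ and $k_\alpha(x)=x^\alpha-1-\alpha(x-1)$. Both functions vanish at $x=1$ together with their first derivatives. Comparing second derivatives gives $k_\alpha\le\alpha(\alpha-1)M^{\alpha-1}k$ on $[0,M]$. Also, $x^{\alpha-1}\ge1+(\alpha-1)\ln x$ gives $k_\alpha\ge(\alpha-1)k$ on $[0,\infty)$. Hence
$$\E[k_\alpha(F)]\le\alpha(\alpha-1)M^{\alpha-1}\kappa\,\E[k(f)]\le\kappa\alpha M^{\alpha-1}\,\E[k_\alpha(f)].$$
The two outer expectations are the $\Phi_\alpha$-entropies of $F$ and $f$, and $\kappa\alpha M^{\alpha-1}\le1$ when $\alpha$ is close to $1$.
\end{proof}

\begin{corollary}\label{cor:noisy}
Let $p$ be a quantum box in which Bob has two inputs, and let $0\le\gamma<1$. Then the box
\begin{equation}\label{eq:noisy}
\gamma\,p(a,b|s,t)+(1-\gamma)\,p(a|s)p(b|t)
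\end{equation}
is $\Phi_\alpha$-liftable for all $\alpha>1$ sufficiently close to $1$.
\end{corollary}

\begin{proof}
Let $F$ be the lift of $(s,f)$ for $p$ given by Theorem~\ref{thm:shannon}. The marginals of~\eqref{eq:mu} are $p(b|t)$. Hence $\gamma F+(1-\gamma)\E f$ is a lift for the box~\eqref{eq:noisy}. By convexity, its $\Phi_1$-entropy is at most $\gamma H_{\Phi_1}(f)$. Now apply Lemma~\ref{lem:upgrade}.
\end{proof}

When Bob has two inputs, every box in the relative interior of the quantum set has the form~\eqref{eq:noisy}. For a pair of qubits, no noise is needed.

\begin{proposition}\label{prop:qubits}
Consider a box obtained from an entangled pure state of two qubits, where each party chooses between two rank-one projective measurements. This box is $\Phi_\alpha$-liftable for all $\alpha>1$ sufficiently close to $1$.
\end{proposition}

The proof studies the equality cases of~\eqref{eq:chain}, and is given in Appendix~\ref{app:qubits}.

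\section{Communication complexity}

We first show that a protocol with liftable boxes is almost a non-negative combination of rectangles of small total weight.

\begin{proposition}\label{prop:rectangles}
Let $\alpha>1$ and $\delta\in(0,1)$. If a $c$-bit protocol with $\Phi_\alpha$-liftable boxes computes $\Gamma$ with error $\epsilon$, then
$$\log\prt_{\epsilon+\delta}(\Gamma)\le c+\frac{c+\log(1/\delta)}{\alpha-1}.$$
\end{proposition}

\begin{proof}
Fix all the coins, and fix a transcript $m\in\{0,1\}^c$. On input $x$, let Alice run her side of the protocol as if the transmitted bits were those of $m$. At the end, let her give arbitrary inputs to the boxes she has not used. This is a wiring that depends only on $x$ and $m$. Let $f_{x,m}(a)\in\{0,1\}$ indicate that all the bits she would have sent agree with $m$. Define Bob's wiring and the function $g_{y,m}(b)$ in the same way.

A run of the protocol with box outputs $(a,b)$ has transcript $m$ exactly when $f_{x,m}(a)g_{y,m}(b)=1$. In that case, its probability is the product~\eqref{eq:wiring} for these two wirings. By Theorem~\ref{thm:tensor} we therefore have
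$$\Pr[m\,|\,x,y]=\E\big[F_{x,m}(\omega)\,G_{y,m}(\omega)\big],$$
where $F_{x,m}\ge0$, $\E[F_{x,m}^\alpha]\le1$, and $G_{y,m}(\omega)=g_{y,m}(b(\omega))\in\{0,1\}$. The function $F_{x,m}$ does not depend on $y$, and the distribution of $\omega$ depends on neither input.

Put $T=(2^c/\delta)^{1/(\alpha-1)}$. Choose $\omega$ at random, and choose $\tau$ uniformly from $[0,T]$. Give the random rectangle
$$\{x:F_{x,m}(\omega)>\tau\}\times\{y:G_{y,m}(\omega)=1\}$$
total weight $T$, and label it with the answer of the transcript $m$. The weight that covers $(x,y)$ is $\E[\min\{F_{x,m},T\}\,G_{y,m}]$. This is at most $\Pr[m|x,y]$, and it falls short of that probability by at most
$$\E\big[(F_{x,m}-T)_+\big]\le T^{1-\alpha}\,\E[F_{x,m}^\alpha]\le2^{-c}\delta .$$
Now sum over $m$ and average over the coins. Every input is covered with weight at most $1$, and with weight at least $1-\epsilon-\delta$ by rectangles that carry a correct answer. The total weight is $2^cT$.
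\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\mathcal P$ be a finite set of boxes, each of which is of one of the following kinds:
\begin{enumerate}[label={\rm(\alph*)}]
\item a quantum box with two inputs and two outputs per party;
\item a box of the form~\eqref{eq:noisy}, where $\gamma<1$ and $p$ is a quantum box with two inputs for Bob;
\item a box that satisfies the assumptions of Theorem~\ref{thm:criterion}.
\end{enumerate}
Then there is a constant $C=C(\mathcal P)$ with the following property. If a $c$-bit protocol with any number of copies of these boxes computes $\Gamma$ with error $\epsilon$, then
$$\log\prt_{\epsilon+\delta}(\Gamma)\le Cc+(C-1)\log\frac1\delta,\qquad\forall\delta\in(0,1).$$
If all the boxes are of kind {\rm(c)}, we may take $C=3$. This includes the isotropic boxes with $\eta\le1/\sqrt2$.
\end{theorem}

\begin{proof}
The boxes of kind (a) form a compact convex set whose extreme points arise from projective measurements on pure states of two qubits~\cite{Masanes}. So each of them is a finite mixture of such boxes. Since~\eqref{eq:wiring} is linear in each box, the shared coins may select a component for every copy. A component with a product state, or with a deterministic measurement, is local and can be replaced by shared coins. The other components are covered by Proposition~\ref{prop:qubits}.

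Together with Corollary~\ref{cor:noisy} and Theorem~\ref{thm:criterion}, this leaves finitely many boxes, all $\Phi_\alpha$-liftable for a common $\alpha>1$. The proof of Proposition~\ref{prop:rectangles} treats each value of the coins separately, so it applies and gives $C=\alpha/(\alpha-1)$. For boxes of kind (c) we take $\alpha=3/2$. The proof of Theorem~\ref{thm:exact} shows that the quantum isotropic boxes are of this kind.
\end{proof}

It matters here that the answer is determined by the transcript. Tasks in which both parties produce long private outputs, such as playing many nonlocal games in parallel, can have a linear advantage from entanglement~\cite{HLM}.

\subsection{Separations from unrestricted entanglement}

Besides disjointness, we consider two promise problems. In the \emph{gap Hamming} problem, the parties hold $N$-bit strings and must tell distance at least $N/2+\sqrt N$ from distance at most $N/2-\sqrt N$. In the \emph{vector-in-subspace} problem, Alice holds a unit vector in $\mathbb R^N$ and Bob holds a subspace of dimension $N/2$. They must decide whether the vector lies in the subspace or in its orthogonal complement. We use the finite-precision version of this problem from~\cite{KLLRX}.

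For some constant $\epsilon>0$, the quantity $\log\prt_\epsilon$ is $\Omega(N)$ for disjointness~\cite{Razborov92}, $\Omega(N)$ for gap Hamming~\cite{CR}, and $\Omega(N^{1/3})$ for vector-in-subspace~\cite{KR}. See~\cite{KLLRX} for the passage from these rectangle arguments to the relaxed partition bound.

\begin{corollary}\label{cor:separation}
With unlimited copies of the boxes of Theorem~\ref{thm:main} and error $1/3$, disjointness and gap Hamming require $\Omega(N)$ bits, and vector-in-subspace requires $\Omega(N^{1/3})$ bits.
\end{corollary}

\begin{proof}
A constant number of repetitions with fresh boxes reduces the error to $\epsilon/2$. Apply Theorem~\ref{thm:main} with $\delta=\epsilon/2$.
\end{proof}

With unrestricted use of EPR pairs, teleportation turns the quantum protocols of~\cite{AA} and~\cite{Raz} into protocols with $O(\sqrt N)$ classical bits for disjointness and $O(\log N)$ classical bits for vector-in-subspace. So the separations are quadratic and exponential, respectively. The lower bounds also hold for any protocol that measures its pairs one at a time as in Examples~\ref{ex:pauli} and~\ref{ex:werner}, however adaptively it does so.

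\subsection{One-way protocols}

For a single message, $\Phi_1$-liftability already gives an actual classical protocol. We use the following result of~\cite{HJMR}. If the parties share independent samples of a distribution $Q$, then Alice can communicate an exact sample of any distribution $P$ with $D+2\log(D+1)+O(1)$ bits in expectation, where $D$ is $D(P\|Q)$ in bits.

\begin{proposition}
Consider a protocol in which Alice sends $c$ bits and Bob then produces an output. Suppose that all its boxes are quantum and have two inputs for Bob. Then the distribution of Bob's output can be reproduced exactly, on every input, with shared coins and one message of expected length at most $c+2\log(c+1)+O(1)$.
\end{proposition}

\begin{proof}
Fix the coins. Let $f_{x,m}$ indicate that Alice sends $m$, and let $F_{x,m}$ be given by Theorems~\ref{thm:tensor} and~\ref{thm:shannon}. Write $\mu$ for the distribution of all the tables. Then $P(m,\omega)=F_{x,m}(\omega)\mu(\omega)$ is a probability distribution. Its relative entropy in bits with respect to $Q(m,\omega)=2^{-c}\mu(\omega)$ is
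$$c+\sum_m\E[F_{x,m}\log F_{x,m}]\le c+\sum_m\E[f_{x,m}\log f_{x,m}]=c.$$
Alice communicates a sample $(m,\omega)$ of $P$, and Bob runs his response to $m$ on the tables $\omega$. By Theorem~\ref{thm:tensor}(ii), the pair $(m,b(\omega))$ has the same distribution as the message and Bob's box outputs in the original protocol.
\end{proof}

\section{Summary of the results}

We introduced $\Phi$-liftability and showed that it tensorizes under arbitrary wirings. For power functions, it characterizes the quantum set among unbiased boxes with two inputs on one side. We deduced that no quantum box with two inputs and two outputs per party can beat the relaxed partition bound by more than a constant factor. Therefore such boxes, in any number, cannot reproduce the quantum speedups for disjointness and vector-in-subspace.

Three questions remain. For two-way protocols we bounded the relaxed partition bound, and we did not construct a classical protocol with $O(c)$ bits. We do not know whether Theorem~\ref{thm:main} holds for every finite quantum box. Finally, Theorem~\ref{thm:exact} shows that our method stops exactly at Tsirelson's bound. It does not decide whether the isotropic boxes between that bound and the threshold of~\cite{BBLMTU} make communication complexity trivial.

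\begin{thebibliography}{99}\small

\bibitem{AA} S.~Aaronson and A.~Ambainis, Quantum search of spatial regions, \emph{Theory Comput.} 1 (2005).

\bibitem{BGwire} S.~Beigi and A.~Gohari, Monotone measures for non-local correlations, \emph{IEEE Trans. Inf. Theory} 61 (2015).

\bibitem{BGphi} S.~Beigi and A.~Gohari, $\Phi$-entropic measures of correlation, \emph{IEEE Trans. Inf. Theory} 64 (2018). Numbering refers to the arXiv version of November 2016.

\bibitem{BSW} M.~Berta, D.~Sutter and M.~Walter, Quantum Brascamp--Lieb dualities, \emph{Commun. Math. Phys.} 401 (2023).

\bibitem{BBLMTU} G.~Brassard, H.~Buhrman, N.~Linden, A.~A.~M\'ethot, A.~Tapp and F.~Unger, Limit on nonlocality in any world in which communication complexity is not trivial, \emph{Phys. Rev. Lett.} 96, 250401 (2006).

\bibitem{BZPZ} \v C.~Brukner, M.~\.Zukowski, J.-W.~Pan and A.~Zeilinger, Bell's inequalities and quantum communication complexity, \emph{Phys. Rev. Lett.} 92, 127901 (2004).

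\bibitem{BCW} H.~Buhrman, R.~Cleve and A.~Wigderson, Quantum vs.\ classical communication and computation, \emph{STOC} (1998).

\bibitem{Buhrman16} H.~Buhrman et al., Quantum communication complexity advantage implies violation of a Bell inequality, \emph{PNAS} 113 (2016).

\bibitem{CR} A.~Chakrabarti and O.~Regev, An optimal lower bound on the communication complexity of gap-Hamming-distance, \emph{SIAM J. Comput.} 41 (2012).

\bibitem{CvDNT} R.~Cleve, W.~van Dam, M.~Nielsen and A.~Tapp, Quantum entanglement and the communication complexity of the inner product function, \emph{LNCS} 1509 (1999).

\bibitem{vanDam} W.~van Dam, Implausible consequences of superstrong nonlocality, \emph{Nat. Comput.} 12 (2013).

\bibitem{Fine} A.~Fine, Hidden variables, joint probability, and the Bell inequalities, \emph{Phys. Rev. Lett.} 48, 291 (1982).

\bibitem{FL} R.~L.~Frank and E.~H.~Lieb, Extended quantum conditional entropy and quantum uncertainty inequalities, \emph{Commun. Math. Phys.} 323 (2013).

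\bibitem{GH} C.~A.~Graham and W.~M.~Hoza, Universal Bell correlations do not exist, \emph{Phys. Rev. Lett.} 119, 050402 (2017).

\bibitem{HJMR} P.~Harsha, R.~Jain, D.~McAllester and J.~Radhakrishnan, The communication complexity of correlation, \emph{IEEE Trans. Inf. Theory} 56 (2010).

\bibitem{HLM} A.~Hasegawa, F.~Le Gall and A.~Modanese, Maximum separation of quantum communication complexity with and without shared entanglement, arXiv:2505.16457.

\bibitem{JK} R.~Jain and H.~Klauck, The partition bound for classical communication complexity and query complexity, \emph{CCC} (2010).

\bibitem{KS} B.~Kalyanasundaram and G.~Schnitger, The probabilistic communication complexity of set intersection, \emph{SIAM J. Discrete Math.} 5 (1992).

\bibitem{KA} S.~Kamath and V.~Anantharam, On non-interactive simulation of joint distributions, \emph{IEEE Trans. Inf. Theory} 62 (2016).

\bibitem{KLLRX} I.~Kerenidis, S.~Laplante, V.~Lerays, J.~Roland and D.~Xiao, Lower bounds on information complexity via zero-communication protocols and applications, \emph{SIAM J. Comput.} 44 (2015); arXiv:1204.1505.

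\bibitem{KR} B.~Klartag and O.~Regev, Quantum one-way communication can be exponentially stronger than classical communication, \emph{STOC} (2011).

\bibitem{Lieb} E.~H.~Lieb, Convex trace functions and the Wigner--Yanase--Dyson conjecture, \emph{Adv. Math.} 11 (1973).

\bibitem{Masanes} Ll.~Masanes, Extremal quantum correlations for $N$ parties with two dichotomic observables per site, arXiv:quant-ph/0512100.

\bibitem{MJG} N.~Miklin, P.~Jain and M.~Gachechiladze, Communication complexity bounds from information causality, arXiv:2602.10206.

\bibitem{MPW} A.~Montina, M.~Pfaffhauser and S.~Wolf, Communication complexity of channels in general probabilistic theories, \emph{Phys. Rev. Lett.} 111, 160502 (2013).

\bibitem{IC} M.~Paw{\l}owski, T.~Paterek, D.~Kaszlikowski, V.~Scarani, A.~Winter and M.~\.Zukowski, Information causality as a physical principle, \emph{Nature} 461 (2009).

\bibitem{Raz} R.~Raz, Exponential separation of quantum and classical communication complexity, \emph{STOC} (1999).

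\bibitem{Razborov92} A.~A.~Razborov, On the distributional complexity of disjointness, \emph{Theoret. Comput. Sci.} 106 (1992).

\bibitem{Razborov03} A.~A.~Razborov, Quantum communication complexity of symmetric predicates, \emph{Izv. Math.} 67 (2003).

\bibitem{SWH} N.~Shutty, M.~Wootters and P.~Hayden, Tight limits on nonlocality from nontrivial communication complexity; a.k.a.\ reliable computation with asymmetric gate noise, \emph{FOCS} (2020); arXiv:1809.09748.

\bibitem{SBT} D.~Sutter, M.~Berta and M.~Tomamichel, Multivariate trace inequalities, \emph{Commun. Math. Phys.} 352 (2017).

\bibitem{TZB} A.~Tavakoli, M.~\.Zukowski and \v C.~Brukner, Does violation of a Bell inequality always imply quantum advantage in a communication complexity problem?, \emph{Quantum} 4, 316 (2020).

\bibitem{Tsirelson} B.~S.~Cirel'son, Quantum generalizations of Bell's inequality, \emph{Lett. Math. Phys.} 4 (1980).

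\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:qubits}}\label{app:qubits}

If the state is maximally entangled, then the box is unbiased and Theorem~\ref{thm:exact} applies. So assume that Bob's reduced state $\sigma$ has two distinct positive eigenvalues. We use the distribution $\mu$ of~\eqref{eq:mu}, and treat each input $s$ of Alice separately.

Her two outputs leave Bob in pure states $\rho_+$ and $\rho_-$. Write $\rho_r=r\rho_++(1-r)\rho_-$. Then $\sigma=\rho_{r_0}$, where $r_0=p(+|s)\in(0,1)$. A function $f\geq 0$ with mean one has the form $f(+)=r/r_0$ and $f(-)=(1-r)/(1-r_0)$ for some $r\in[0,1]$. Its $\Phi_1$-entropy is the binary relative entropy
$$d(r)=r\ln\frac r{r_0}+(1-r)\ln\frac{1-r}{1-r_0}.$$
By~\eqref{eq:chain} and Lemma~\ref{lem:upgrade}, it suffices to find $\kappa<1$ such that
\begin{equation}\label{eq:goal}
I(\rho_r)\le\kappa\,d(r),\qquad\forall r\in[0,1].
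\end{equation}
We do this in all cases but one, in which we exhibit a suitable lift directly.

\paragraph{Non-orthogonal states:}
Suppose that $\tau=1-\tr[\rho_+\rho_-]<1$. We have $\tau>0$ because $\sigma$ has full rank. The entropy of a qubit state $\rho$ equals $S(4\det\rho)$, where
$$S'(y)=\frac12\int_0^1\frac{\dd\theta}{1-\theta^2+\theta^2y}.$$
Put $y=4r(1-r)$, so that $4\det\rho_r=\tau y$. Up to affine functions of $r$, we have $D(\rho_r\|\sigma)=-S(\tau y)$ and $d(r)=-S(y)$. Writing $y'$ for the derivative of $y$ in $r$, we get
$$\frac{\mathrm d^2}{\mathrm dr^2}D(\rho_r\|\sigma)=8\tau S'(\tau y)+(y')^2\tau^2|S''(\tau y)|,\qquad d''(r)=8S'(y)+(y')^2|S''(y)|.$$
Consider the two ratios $\tau S'(\tau y)/S'(y)$ and $\tau^2S''(\tau y)/S''(y)$. In each of them, the numerator is obtained from the denominator by replacing $1-\theta^2$ with $(1-\theta^2)/\tau$ under the integral. So both ratios are continuous and less than $1$ on $(0,1]$. As $y\to0$ we have $S'(y)\sim\frac14\ln(1/y)$ and $S''(y)\sim-1/(4y)$, so both ratios tend to $\tau$. Hence they are bounded by some $\kappa<1$.

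The functions $D(\rho_r\|\sigma)$ and $d(r)$ vanish at $r_0$ together with their first derivatives. Integrating twice gives $D(\rho_r\|\sigma)\le\kappa\,d(r)$. Since $I(\rho_r)\le D(\rho_r\|\sigma)$, this proves~\eqref{eq:goal}.

\paragraph{Orthogonal states:}
Now $\rho_\pm$ are the eigenprojections of $\sigma$, with eigenvalues $\lambda_+=r_0$ and $\lambda_-=1-r_0$. Write Bob's observables $B_t=M_{t,+}-M_{t,-}$ in this eigenbasis. Let $z_t=(B_t)_{+-}$, and let $e(a)=((B_0)_{aa},(B_1)_{aa})$. Since $B_t^2$ is the identity, $e_t(a)^2+|z_t|^2=1$. For Hermitian $K_0$ and $K_1$ we have
\begin{equation}\label{eq:Zqubit}
Z_\theta(K_0,K_1)=\sum_a\lambda_a(K_0)_{aa}(K_1)_{aa}+2\sqrt{\lambda_+\lambda_-}\,\operatorname{Re}\Big[(K_0)_{+-}(K_1)_{-+}\Big(\frac{\lambda_-}{\lambda_+}\Big)^{i\theta/2}\Big].
\end{equation}
Let $A$ have distribution $(\lambda_+,\lambda_-)$. Given $A$, draw independent signs $\omega_0,\omega_1$ with means $e(A)$, and let $\mu^\circ$ be the resulting distribution of $\omega$. By~\eqref{eq:mu} and~\eqref{eq:Zqubit},
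$$\mu(\omega)=\mu^\circ(\omega)+\tfrac14\,\chi\,\omega_0\omega_1,\qquad\text{where }|\chi|\le2\sqrt{\lambda_+\lambda_-}\,|z_0z_1|.$$
If $z_0z_1=0$, then $\mu=\mu^\circ$. In this case $F=\E[f(A)|\omega]$ is a lift, and $\E[F^\alpha]\le\E[f^\alpha]$ for all $\alpha>1$ by Jensen's inequality.

Suppose that $z_0z_1\ne0$. Then each $\mu(\omega)$ is an average over $\theta$ of $|c_+\lambda_+^{i\theta/2}+c_-\lambda_-^{i\theta/2}|^2$ for some nonzero $c_+$ and $c_-$. Since $\lambda_+\ne\lambda_-$, this shows that $\mu$ has full support. Also, $e_r=r\,e(+)+(1-r)\,e(-)$ lies in $(-1,1)^2$. Hence
$$I(\rho_r)=\max_{w\in\mathbb R^2}\Big\{\langle w,e_r\rangle-\ln\E_\mu\big[e^{\langle w,\omega\rangle}\big]\Big\}$$
is attained, and is a smooth function of $r\in[0,1]$.

We claim that $I(\rho_r)<d(r)$ for $r\ne r_0$. Let $w$ attain the maximum, and take $K_t=e^{w_tB_t}$ in the proof of Theorem~\ref{thm:shannon}. There are three possibilities.
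\begin{enumerate}[label=(\roman*)]
\item If $w=0$, then $I(\rho_r)=0<d(r)$.
\item If exactly one of $w_0,w_1$ is nonzero, then $\ln K_0+\ln\sigma+\ln K_1$ is not diagonal. So the diagonal state $\rho_r$ is not proportional to its exponential, and~\eqref{eq:gibbs} is strict.
\item If both are nonzero, then $(K_t)_{+-}=z_t\sinh w_t\ne0$ for $t=0,1$. So~\eqref{eq:Zqubit} is not constant in $\theta$, and~\eqref{eq:jensen} is strict.
\end{enumerate}
In the last two cases $I(\rho_r)<D(\rho_r\|\sigma)=d(r)$, which proves the claim.

It remains to consider $r\to r_0$. Second order expansions give
$$\lim_{r\to r_0}\frac{I(\rho_r)}{d(r)}=\max_{w\ne0}\frac{\Var[\langle w,e(A)\rangle]}{\Var_\mu[\langle w,\omega\rangle]}.$$
By the law of total variance for $\mu^\circ$ and the formula for $\mu$ above,
$$\Var_\mu[\langle w,\omega\rangle]-\Var[\langle w,e(A)\rangle]=w_0^2|z_0|^2+w_1^2|z_1|^2+2\chi w_0w_1 .$$
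Since $\lambda_+\ne\lambda_-$, we have $|\chi|<|z_0z_1|$. So this quadratic form is positive definite, and the limit is less than $1$. Thus $I(\rho_r)/d(r)$ extends to a continuous function on $[0,1]$ that is everywhere less than $1$. This gives~\eqref{eq:goal} and completes the proof. \qed

\end{document}
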